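\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\gp}{\mathbb{P}}
\newcommand{\gz}{\mathbb{Z}}
\newcommand{\gr}{\mathbb{R}}
\newcommand{\gc}{\mathbb{C}}
\newcommand{\NE}{\overline{NE}}

\title{Ten points on a cubic and the Mori cone of blow-ups of $\gp^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monserrat proved, by means of foliations, that the Mori cone of the plane
blown up at $n$ very general points has infinitely many boundary rays of
square zero which are orthogonal to the canonical class if $n\geq 12$, and
infinitely many Cremona orbits of such rays which are positive on it if
$n\geq 37$. We give a short proof, valid for $n\geq 10$ and $n\geq 31$,
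using the adjunction formula and the map which squares the coordinates.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_n$ be the blow-up of the complex projective plane at $n$ very general
points and let $K$ be its canonical class. The Harbourne--Hirschowitz
conjecture on linear systems of plane curves would have the following
consequence (see \cite{dF}).

\begin{conj}\label{conj}
The $(-1)$-curves are the only integral curves of negative
self-intersection on $X_n$.
\end{conj}

Equivalently, the closed Mori cone $\NE(X_n)$ should be spanned by the
$(-1)$-curves and the cone $Q(X_n)$ of classes with non-negative square and
degree. Rays lying on the boundaries of both cones are therefore evidence for
the conjecture. One such ray, for each $n\geq 10$, is given by Nagata's
conjecture, recently proved in \cite{OAI} (see also \cite{Tev}); we shall not
use that result.

Monserrat \cite[Th.~1 and 2]{M} proved that
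$\partial\NE(X_n)\cap\partial Q(X_n)$ contains infinitely many rational rays
in the region $(K\cdot z=0)$ when $n\geq 12$, and in the region
$(K\cdot z>0)$ when $n\geq 37$. He also showed that infinitely many faces of
$\NE(X_n)$ meet each region, and that the rays in the second one belong to
infinitely many Cremona orbits. His proof rests on Lins Neto's families of
foliations \cite{LN}.

Other approaches appeared later. De Fernex \cite[Cor.~4.3]{dF} showed that
every class in $Q(X_{10})\cap K^\perp$ is nef, using the cone theorem and the
deformation of $(-1)$-curves. Ciliberto, Miranda and Ro\'e \cite{CMR2}
reproved this by Cremona reduction. From it they obtained spheres of
$K$-positive rays for $n\geq 13$, through a degeneration of $X_n$ to a
reducible surface and a study of the matching conditions along the double
curve \cite{CMR1}. Theirs is the closest result to ours. It also gives the
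non-effectivity of the rational rays, which we do not consider.

The purpose of this note is to obtain Monserrat's conclusions without any of
these tools. We check by adjunction that a sphere of rays is nef for ten
points on a cubic, and we pull it back by a finite map. Both ideas have
precedents. The specialization to a cubic is used in \cite[Lem.~4.1]{dF}, and
the inequality in our Proposition \ref{cubic} is a form of the discriminant
computation which follows \cite[Cor.~4.3]{dF}; our observation is that it
applies to all curves at once, so that no description of the Mori cone is
required. Dionne and Roth \cite{DR} pull back $K$-trivial nef classes to
$K$-positive ones on blow-ups of $\gp^1\times\gp^1$, and the foliations of
high degree in \cite{LN} are also pull-backs. Here three of the points are
totally ramified, which brings the number of points below $37$.

Section \ref{s2} recalls how nef classes behave under specialization. Section
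\ref{s3} contains the construction, and Section \ref{s4} the main results
(Theorems \ref{main} and \ref{orbits}). The statements in \cite{M} also list
properties of the particular classes used there. For completeness we derive
these in Section \ref{s5}, the only place where \cite{LN} is needed; the main
results do not depend on it.

\section{The Mori cone and specialization}\label{s2}

On a blow-up of $\gp^2$ at $n$ points, $(e;m_1,\ldots,m_n)$ will denote the
real class $eL-\sum m_iE_i$, where $L$ is the pull-back of a line and the
$E_i$ are the exceptional divisors. We write $m^{\times s}$ for an entry $m$
repeated $s$ times. Classes on different blow-ups are identified through
these coordinates, adding zeros if necessary. Then $K=-(3;1^{\times n})$ and
\[
Q=Q(X_n)=\Bigl\{(e;m_1,\ldots,m_n)\Bigm|
e\geq\sqrt{m_1^2+\cdots+m_n^2}\Bigr\}.
\]
By the Cauchy--Schwarz inequality, any two nonzero classes $x,y\in Q$ satisfy
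\begin{equation}\label{cs}
x\cdot y\geq 0,\quad\text{with equality only if they span the same ray.}
\end{equation}
By Riemann--Roch, $Q\subseteq\NE(X_n)$ \cite[II.4.12]{Kol}.

Given integers $c>0$ and $\mu_i\geq 0$, the $n$-tuples of points at which
some curve of degree $c$ has multiplicities at least $\mu_1,\ldots,\mu_n$
form a closed subset of $(\gp^2)^n$. There are countably many such subsets,
and a very general $n$-tuple avoids the proper ones. Hence:
\begin{itemize}
\item[$(*)$] a class which is effective on $X_n$ is effective on the blow-up
of $\gp^2$ at any $n$ distinct points.
\end{itemize}

\begin{lem}\label{spec}
Let $x\neq 0$ be a nef class with $x^2=0$ on a blow-up $Z$ of $\gp^2$ at $n$
or fewer distinct points. Then $x$ is nef on $X_n$ and belongs to
$\partial\NE(X_n)\cap\partial Q$. Moreover, $x^\perp\cap\NE(X_n)$ is a face
of $\NE(X_n)$ which meets $Q$ exactly along the ray of $x$.
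\end{lem}

\begin{proof}
Blowing up more points, we may assume that $Z$ has $n$ centers. Then $x$ is
nef on $X_n$ by $(*)$, so $x^\perp$ is a supporting hyperplane of $\NE(X_n)$.
It contains $x$, and $x\in\partial Q\subseteq\NE(X_n)$. The last assertion
follows from (\ref{cs}).
\end{proof}

\section{Families of nef classes on special blow-ups}\label{s3}

Let $\Sigma$ be the set of real classes $x=(e;m_1,\ldots,m_{10})$ with $e>0$
and $x^2=K\cdot x=0$, that is,
\[
m_1^2+\cdots+m_{10}^2=e^2,\qquad m_1+\cdots+m_{10}=3e.
\]
For $e=1$, this is the section of the unit sphere of $\gr^{10}$ by a
hyperplane at distance $3/\sqrt{10}<1$ from the origin. So the rays of
$\Sigma$ form a sphere of dimension $8$. Direct substitution shows that
$\Sigma$ contains the integral classes
\[
x_k=(3h;\,h+k,\,h-k,\,h^{\times 6},\,h-1,\,1),\qquad
h=k^2+1,\quad k=1,2,\ldots
\]

Fix a smooth plane cubic, with a flex as the origin of its group law. This
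group is uncountable and has countable torsion, so it contains
$\gz$-linearly independent points $p_1,\ldots,p_{10}$. Let $Y$ be the blow-up
of $\gp^2$ at these points. The strict transform $\Gamma$ of the cubic has
class $-K_Y$, and $\Gamma^2=-1$.

\begin{pro}\label{cubic}
Every $x\in\Sigma$ is nef on $Y$.
\end{pro}

\begin{proof}
We have $x\cdot\Gamma=0$. Let $C\neq\Gamma$ be an integral curve, of class
$(c;\mu_1,\ldots,\mu_{10})$, and put $t=C\cdot\Gamma\geq 0$. If $t=0$, then
$\mathcal O_Y(C)$ is trivial on $\Gamma$, so $\sum\mu_ip_i=0$ in the group.
This forces all the $\mu_i$ to vanish, and then $3c=t=0$, which is absurd.
Thus $t\geq 1$. Adjunction gives $C^2\geq t-2$, and therefore
\[
(C+t\Gamma)^2=C^2+t^2\geq t^2+t-2\geq 0.
\]
Hence the effective class $C+t\Gamma$ lies in $Q$, and
$x\cdot C=x\cdot(C+t\Gamma)\geq 0$ by (\ref{cs}).
\end{proof}

For $x=(e;m_1,\ldots,m_{10})\in\Sigma$ and an integer $r\geq 1$, set
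\[
x^{(r)}=\bigl(re;\,rm_1,\,rm_2,\,rm_3,\,
m_4^{\times r^2},\ldots,m_{10}^{\times r^2}\bigr).
\]
This class has square $r^2x^2=0$. Since $\sum m_i=3e$, it satisfies
\begin{equation}\label{can}
K\cdot x^{(r)}=r(r-1)(m_4+\cdots+m_{10}).
\end{equation}

\begin{pro}\label{power}
There is a blow-up $Z$ of $\gp^2$ at $7r^2+3$ distinct points on which
$x^{(r)}$ is nef for every $x\in\Sigma$.
\end{pro}

\begin{proof}
No three of the $p_i$ are collinear, since they would add up to zero. Take
$p_1,p_2,p_3$ as the vertices of the coordinate triangle; the other seven
points lie off its sides. Consider the morphism
\[
\varphi:\gp^2\to\gp^2,\qquad [z_0:z_1:z_2]\mapsto[z_0^r:z_1^r:z_2^r].
\]
Each vertex is its own unique preimage. Each of $p_4,\ldots,p_{10}$ has $r^2$
preimages, at which $\varphi$ is a local isomorphism. Let $Z$ be the blow-up
at all these preimages.

At a vertex, $\varphi$ is $(u,v)\mapsto(u^r,v^r)$. In the chart $(u,w=v/u)$
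of the blow-up it becomes $(u,w)\mapsto(u^r,w^r)$, and symmetrically in the
other chart. So $\varphi$ lifts to a morphism $Z\to Y$. It pulls $L$ back to
$rL$, and it pulls $E_i$ back to $rE_i$ if $i\leq 3$ and to the sum of the
$r^2$ exceptional curves over $p_i$ if $i\geq 4$. Thus $x^{(r)}$ is the
pull-back of the nef class $x$.
\end{proof}

\section{The Mori cone of very general blow-ups}\label{s4}

We can now prove the two main results.

\begin{teo}\label{main}
Let $r\geq 1$ and $n\geq 7r^2+3$.
\begin{itemize}
\item[(a)] $x^{(r)}\in\partial\NE(X_n)\cap\partial Q(X_n)$ for all
$x\in\Sigma$.
\item[(b)] Different rays of $\Sigma$ give different rays $\gr_{>0}x^{(r)}$
and different faces $(x^{(r)})^\perp\cap\NE(X_n)$.
\item[(c)] For all $x\in\Sigma$, the number $K\cdot x^{(r)}$ is zero if $r=1$
and positive if $r\geq 2$.
\item[(d)] The classes $x_k^{(r)}$, $k\geq 1$, are primitive integral vectors
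spanning different rays, and $K\cdot x_k^{(r)}=6r(r-1)(k^2+1)$.
\end{itemize}
In particular, if $n\geq 10$ (resp., $n\geq 31$), the region $(K\cdot z=0)$
(resp., $(K\cdot z>0)$) contains uncountably many rays of
$\partial\NE(X_n)\cap\partial Q(X_n)$, infinitely many of which are rational,
and they lie on uncountably many different faces of $\NE(X_n)$.
\end{teo}

\begin{proof}
Proposition \ref{power} and Lemma \ref{spec} give (a) and (b), because
$x\mapsto x^{(r)}$ is the restriction of an injective linear map. Clause (c)
follows from (\ref{can}) and
\[
m_4+\cdots+m_{10}=3e-(m_1+m_2+m_3)\geq(3-\sqrt3)\,e>0.
\]
The classes $x_k^{(r)}$ are distinct and have an entry equal to $1$, so they
are primitive and span different rays. The last seven entries of $x_k$ add up
to $6h$, and (\ref{can}) completes the proof of (d). For the final assertion,
take $r=1$ (resp., $r=2$).
\end{proof}

The \emph{Cremona group} is generated by the permutations of the $E_i$ and
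the reflection in $L-E_1-E_2-E_3$. It is countable and preserves the integral
lattice, the intersection form and $K$.

\begin{teo}\label{orbits}
Let $r\geq 2$ and $n\geq 7r^2+3$. No two of the rays $\gr_{>0}x_k^{(r)}$ lie
in the same Cremona orbit. For $n\geq 31$, the rays of
$\partial\NE(X_n)\cap\partial Q(X_n)\cap(K\cdot z>0)$ belong to uncountably
many orbits, and the rational ones to infinitely many.
\end{teo}

\begin{proof}
The product of $K$ with the primitive generator of a rational ray is constant
on orbits, and it separates our rays by Theorem \ref{main}(d). The rest
follows by taking $r=2$, since each orbit is countable.
\end{proof}

\begin{rem}
The class $x_k^{(r)}$ has $7r^2+3$ positive multiplicities. Thus the number
of points actually involved in our rays tends to infinity with $n$, as it
does for the rays of \cite{M}.
\end{rem}

\begin{rem}
At the cost of one limit argument, a local use of the squaring map lowers
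$31$ to the bound $13$ of \cite{CMR2}. For $x\in\Sigma$, put
$x'=(2e;2m_1,\ldots,2m_9,m_{10}^{\times 4})$, so that $(x')^2=0$ and
$K\cdot x'=2m_{10}$. We claim that $x'$ is nef on $X_{13}$.

The $m_i$ are non-negative by Proposition \ref{cubic}. Let $C$ be an integral
curve of class $(c;\mu_1,\ldots,\mu_{13})$ with $c>0$, put
$\nu=\mu_{10}+\cdots+\mu_{13}$, and take affine coordinates $(u,v)$ centered
at $p_{10}$. For small $s\neq 0$, apply $(*)$ to $p_1,\ldots,p_9$ and the
four cyclic shifts of the points $(\pm s,\pm s)$, and multiply the four
equations. We get a polynomial $f_s\neq 0$ of degree at most $4c$, with order
at least $4\mu_i$ at $p_i$ for $i\leq 9$ and at least $\nu$ at each
$(\pm s,\pm s)$. Write
\[
f_s=\sum_{i,j\in\{0,1\}}u^iv^jg_{s,ij}(u^2,v^2).
\]
Each summand is a linear combination of the $f_s(\pm u,\pm v)$, so $g_{s,ij}$
has order at least $\nu$ at $(s^2,s^2)$. Normalize the $f_s$ and take a
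convergent sequence with $s\to 0$. Its limit has order at least $2\nu$ at
$p_{10}$. Hence $(4c;4\mu_1,\ldots,4\mu_9,2\nu)$ is effective on $Y$, and its
product with $x$, which equals $2x'\cdot C$, is non-negative.

So Lemma \ref{spec} applies to $x'$. If $x$ is $x_k$ with its first and last
multiplicities exchanged, then $x'$ is primitive and
$K\cdot x'=2(k^2+k+1)$. This again gives infinitely many orbits of rational
rays.
\end{rem}

\section{The classes coming from foliations}\label{s5}

We first state the results of Lins Neto \cite{LN} that we need, following the
account of them given in \cite{M}. For each $d\geq 2$ there is a holomorphic
family of distinct foliations $\mathcal F^d_\alpha$ of $\gp^2$, where
$\alpha$ runs over the complement $U^d$ of a finite subset of $\gc$. For
$\alpha$ in an infinite set $E^d\subseteq U^d$, the foliation is given by a
pencil of curves with irreducible general member. Moreover:

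\begin{itemize}
\item[(F1)] The dicritical singular points do not depend on $\alpha$. At each
of them there are local coordinates in which $u^a/v^b$ is a first integral,
with coprime $a\geq b$ independent of $\alpha$. Up to ordering the entries
and cancelling a common factor, the types $(a,b)$ are as follows, for
$r\geq 1$:
\[
\begin{array}{ll}
d=3r-1: & (3,2)^{\times 3r^2},\ (r,2)^{\times 2r};\\
d=3r:   & (1,1),\ (2,1)^{\times 3r^2},\ (r,1)^{\times 2r},\ (r,2)^{\times 2r};\\
d=3r+1: & (1,1)^{\times(3r^2+3)},\ (r,1)^{\times 6r}.
\end{array}
\]
\item[(F2)] At each dicritical point, the curves invariant by the whole
family have at least two branches or a singular branch. (These curves are
lines, conics and a cuspidal quartic for $d\leq 4$, and their preimages for
$d\geq 5$.)
\item[(F3)] Let $g$ be the geometric genus of a general member of the pencil.
If $d\leq 4$, then $g=1$. If $d\geq 5$, then $g$ lies below any given bound
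for only finitely many $\alpha\in E^d$, and $2g-2$ is at least the degree of
the pencil \cite[proof of Lem.~3]{LN}.
\end{itemize}

Let $\alpha\in E^d$. Near a dicritical point, a general member of the pencil
is a union of $k\geq 1$ branches $v^b=\lambda u^a$. The base points over that
point are those of $\langle u^a,v^b\rangle$. They form a chain, along which
the multiplicities are $k^{\times a}$ if $b=1$, and
$(2k)^{\times(a-1)/2},k,k$ if $b=2$. So the total number $\ell_d$ of base
points is
\[
\ell_{3r-1}=10r^2+3\varepsilon r,\qquad
\ell_{3r}=9r^2+3\varepsilon r+1,\qquad
\ell_{3r+1}=9r^2+3,
\]
where $\varepsilon\in\{0,1\}$ is the parity of $r$. Let $D_{d,\alpha}$ be the
class given by the degree of the pencil and these $\ell_d$ positive
multiplicities.

This definition requires a numbering of the base points, which \cite{M}
leaves open. We list the chains one after another, in an order independent of
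$\alpha$, beginning with one of type $(3,2)$ if $d=3r-1$ and with one of type
$(2,1)$ if $d=3r$. The choice of the first chain serves only to separate
degrees with the same $\ell_d$, such as $2$ and $3$, or $4880$ and $5145$.

\begin{pro}
Consider the pairs $(d,\alpha)$ with $\ell_d\leq n$ and $\alpha\in E^d$.
\begin{itemize}
\item[(a)] $D_{d,\alpha}\in\partial\NE(X_n)\cap\partial Q(X_n)$.
\item[(b)] Different pairs give different rays.
\item[(c)] $K\cdot D_{d,\alpha}=0$ if $d\leq 4$.
\item[(d)] If $d\geq 5$, then $K\cdot D_{d,\alpha}$ lies below any given
bound for only finitely many $\alpha$.
\item[(e)] Each Cremona orbit contains only finitely many of the rays with
$d\geq 5$.
\end{itemize}
\end{pro}

\begin{proof}
The $n$-fold blow-ups of $\gp^2$, infinitely near centers being allowed, form
a smooth projective family in which those with distinct centers are dense
\cite{Kl,Har}. By semicontinuity, $(*)$ and Lemma \ref{spec} hold for all of
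them, with the $E_i$ read as total transforms. On the surface which resolves
the pencil, $D_{d,\alpha}$ is the fiber class of a morphism to $\gp^1$, so it
is nef of square zero. This gives (a). By adjunction
$K\cdot D_{d,\alpha}=2g-2$, so (F3) gives (c) and (d).

In (e), the primitive generators $y$ of the rays in one orbit have the same
$K\cdot y$, and $L\cdot y\leq K\cdot y$ by (F3). Only finitely many integral
classes of $Q$ have bounded degree.

We prove (b) first for different values of $d$. Each of the three expressions
for $\ell_d$ increases strictly with $r$, and only the third can be congruent
to $3$ modulo $9$. The first two cases are told apart by the ratio of the
first two multiplicities, which is $2$ or $1$ respectively. Thus the ray
determines $d$.

Now fix $d$. We claim that the chain over each dicritical point is
independent of $\alpha$. We may assume $a>b$. The separatrices are $u=0$,
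$v=0$ and $v^b=\lambda u^a$ with $\lambda\neq 0$. Any separatrix $S$ other
than $u=0$ determines the chain: it consists of the first $\lceil a/b\rceil$
points along $S$ followed, if $b=2$, by the intersection of the last two
exceptional curves. A singular common branch is such an $S$ for every
$\alpha$. If there is none, (F2) provides a common branch $S$ which is not
$u=0$ for one value of $\alpha$. Its tangent is an eigenline of the linear
part of the foliation, which is proportional to
$bu\,\partial_u+av\,\partial_v$. The eigenvalue divided by the trace is
$a/(a+b)$ if $S$ is $u=0$, and $b/(a+b)$ otherwise. This quotient is
continuous on the connected set $U^d$, hence constant, and the claim follows.

Therefore $D_{d,\alpha}$ and $D_{d,\beta}$ are fiber classes on the same
surface. If they are proportional, their product is zero, so the general
fibers of one fibration lie in fibers of the other. Then the two foliations
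coincide and $\alpha=\beta$.
\end{proof}

\end{document}
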